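# On the classification of exceptional systems of equiangular lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every graph of spectral radius at most $\lambda$ gives a system of equiangular lines with angle $\arccos\frac1{2\lambda+1}$. A system which does not arise in this way is called exceptional. We determine all angles which have only finitely many exceptional systems, solving a problem of Gossett, Jiang, Teets and Wellner. Finiteness holds exactly when $\lambda<\sqrt{2+\sqrt5}$ and $\lambda$ avoids one explicit increasing sequence. The same condition decides whether there are finitely many inextendible systems, and finitely many minimal forbidden Seidel matrices. In the finite case we estimate the size of the largest exceptional system from both sides. We also find all limit points of smallest Seidel eigenvalues.

## Introduction

We consider finite systems of lines through the origin of a Euclidean space, any two of which make a fixed angle $\arccos\alpha$. The dimension is arbitrary. Put $\lambda=(1-\alpha)/(2\alpha)$. The standard systems come from graphs of spectral radius at most $\lambda$. There are also others, for example the $28$ lines in $\mathbb R^7$ and the $276$ lines in $\mathbb R^{23}$ (see [LS]).

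Neumaier [Ne] proved that for $\alpha=1/5$ there are only finitely many non-standard systems. Gossett, Jiang, Teets and Wellner treated $\alpha=1/(1+2\sqrt2)$ and asked for which $\alpha$ this finiteness holds [GJTW, Problem 5.3]. We answer the question for every $\alpha\in(0,1)$ (Basic Theorem 1.1).

The answer depends on the vertex-minimal graphs of spectral radius greater than $\lambda$, which we call critical. Jiang and Polyanskii [JP] determined when there are finitely many of them. In [JP] and [JTYZZ] such graphs serve as obstructions: they cannot lie in a large sparse system. The finiteness half of our theorem is a sharpened form of that argument. The main new point is the converse. *Every sufficiently large critical graph is itself the graph of an exceptional system* (Theorem 2.2.2).

To prove this we read $\lambda I-A$, where $A$ is the adjacency matrix, as a Lorentzian Gram matrix, as in [NS]. Critical graphs then play the role of Lannér diagrams [V]. The technique of controlling a configuration which has a Weyl vector by a bounded connected hyperbolic piece is Nikulin's method of narrow parts [Ni]. No theorem of these three papers is needed below.

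We give two further applications. Theorem 1.3 finds the maximal number of lines in $\mathbb R^d$, for large $d$, when $\lambda\le\sqrt{2+\sqrt5}$ is not the spectral radius of a graph. Theorem 1.4 describes the limit points of smallest Seidel eigenvalues.

## 1. Angles with finitely many exceptional systems: formulations

Graphs are finite and simple, and are counted up to isomorphism. For a graph $G$ we write $|G|$ for its order, $A_G$ for its adjacency matrix and $\rho(G)$ for its spectral radius. By $J$ and $\mathbf 1$ we denote the all-ones matrix and vector. Fix
$$
0<\alpha<1,\qquad \lambda=\frac{1-\alpha}{2\alpha}.
$$

Choose a unit vector on each line of a system. Join two vectors by an edge if their inner product is $-\alpha$. If $G$ is the resulting graph and $S_G=J-I-2A_G$ is its Seidel matrix, then the Gram matrix of the vectors is
$$
I+\alpha S_G=2\alpha\,Q_G,\qquad Q_G=\lambda I-A_G+\tfrac12J. \tag{1.1}
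$$
We call $G$ *admissible* if $Q_G$ is positive semidefinite. Equivalently, the smallest eigenvalue of $S_G$ is at least $-1/\alpha$. Induced subgraphs of admissible graphs are admissible.

Changing the signs of the vectors in a set $U$ exchanges edges and non-edges between $U$ and its complement. This operation is called *switching*. Systems of lines up to congruence correspond to switching classes of admissible graphs.

We use the following terms. All of them depend on $\lambda$.

- $G$ is *standard* if it can be switched to a graph of spectral radius at most $\lambda$. By (1.1), it is then admissible.
- $G$ is *exceptional* if it is admissible and not standard.
- $G$ is *inextendible* if it is admissible and is not a proper induced subgraph of an admissible graph. Thus no line can be added, even in a larger space. (Compare strong maximality in [CKMY].)
- $G$ is *minimal forbidden* if it is not admissible but all its proper induced subgraphs are.
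- $G$ is *critical* if $\rho(G)>\lambda$ and all its proper induced subgraphs have spectral radius at most $\lambda$.

By Theorem 2.2.4 below, a system is exceptional exactly when it is not contained in arbitrarily large systems with the same angle.

For $m\ge2$ let $\beta_m$ be the positive root of $x^{m+1}=1+x+\dots+x^{m-1}$. Put
$$
\lambda_m=\beta_m^{1/2}+\beta_m^{-1/2},\qquad \lambda^*=\sqrt{2+\sqrt5}. \tag{1.2}
$$
The numbers $\lambda_m$ increase to $\lambda^*$. Rounded values are given in Table 1.

**Table 1**

| | $\lambda_2$ | $\lambda_3$ | $\lambda_4$ | $\lambda^*$ |
|---|---|---|---|---|
| $\lambda$ | 2.0198 | 2.0366 | 2.0460 | 2.0582 |
| $1/\alpha$ | 5.0396 | 5.0733 | 5.0919 | 5.1163 |

**Basic Theorem 1.1.** *For $0<\alpha<1$ the following conditions are equivalent.*

(a) *There are finitely many exceptional graphs.*

(b) *There are finitely many inextendible graphs.*

(c) *There are finitely many minimal forbidden graphs.*

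(d) *There are finitely many critical graphs.*

(e) *$\lambda<\lambda^*$, and $\lambda\ne\lambda_m$ for all $m\ge2$.*

*Idea of Proof.* The equivalence of (d) and (e) is the theorem of [JP]. For a critical graph $H$ the matrix $A_H-\lambda I$ is invertible, and we put
$$
w(H)=\mathbf 1^{T}(A_H-\lambda I)^{-1}\mathbf 1 . \tag{1.3}
$$
This number controls both directions. In an admissible graph containing $H$, at most $\lambda(w(H)-2)$ vertices lie outside $H$ and have no neighbour in $H$. This bounds the order of an exceptional graph in terms of a critical subgraph.

On the other hand, $H$ is admissible as soon as $w(H)\ge2$. We show that the solution $x$ of $(A_H-\lambda I)x=\mathbf 1$ is non-negative. This forces $w(H)$ to grow at least linearly with $|H|$. The proof is in Sect. 3.1.

Assume that the conditions of the theorem hold. Let $E(\lambda)$ be the largest order of an exceptional graph, and $\ell(\lambda)$ the largest order of a critical graph. Put
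$$
E_0(\lambda)=\max\bigl\{\,|H|+\lfloor\lambda(w(H)-2)\rfloor\ :\ H\text{ critical},\ w(H)\ge2\,\bigr\}. \tag{1.4}
$$
A maximum over the empty set is taken to be $0$.

**Theorem 1.2.** *Under condition* (e),
$$
E(\lambda)\le\max\{999,\ E_0(\lambda)+2\ell(\lambda)+2\}.
$$
*If $E_0(\lambda)>18$, then $E(\lambda)\ge E_0(\lambda)$.*

This is proved in Sect. 3.2.

Let $N_\alpha(d)$ be the maximal number of lines in a system in $\mathbb R^d$. If $\lambda$ is the spectral radius of a graph, then $N_\alpha(d)$ is known for large $d$ [JTYZZ]. Otherwise $N_\alpha(d)=d+o(d)$ by [JTYZZ]. The error term is bounded for $\lambda\le\lambda^*$ [JP], and it can be unbounded for larger $\lambda$ [Sc]. It was observed in [GJTW] that finiteness of the exceptional graphs removes the error term. We obtain the following.

**Theorem 1.3.** *Suppose that $0<\lambda\le\lambda^*$ is not the spectral radius of a graph. Then $N_\alpha(d)=d$ for all large $d$. More exactly, this holds for $d\ge E(\lambda)$ under condition* (e), *and for all $d$ if $\lambda=\lambda^*$ or $\lambda=\lambda_m$.*

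This is proved in Sect. 3.3.

Let $\mathcal R$ be the set of spectral radii of graphs with at least one edge. Its part below $\lambda^*$ is explicitly known (see [BN]), and its closure contains $[\lambda^*,\infty)$ by [Sh].

**Theorem 1.4.** *The limit points of the set of smallest eigenvalues of Seidel matrices are exactly the numbers $-2r-1$ with $r$ in the closure of $\mathcal R$. Such a number is a limit from below if and only if $r\ge\lambda^*$ or $r=\lambda_m$ for some $m\ge2$.*

This is proved in Sect. 3.4.

## 2. Critical subgraphs of admissible graphs. Application to exceptional systems

We often use that spectral radius is monotone under passing to subgraphs. In particular, considering stars, we get
$$
\rho(G)\le\lambda\quad\Longrightarrow\quad\text{all degrees in }G\text{ are at most }\lambda^2. \tag{2.1}
$$

### 2.1. Some formulae for critical graphs

Let $H$ be critical, $h=|H|$, $\rho=\rho(H)$ and $M=\lambda I-A_H$. By minimality, $H$ is connected. Let $u$ be its positive unit Perron vector.

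**Lemma 2.1.1.** *The matrix $M$ is invertible and has exactly one negative eigenvalue. All entries of $M^{-1}$ are non-positive.*

*Proof.* Fix a vertex $i$, and let $M_i$ be obtained from $M$ by deleting the $i$-th row and column. We construct a non-zero vector $z\ge0$ with $(Mz)_j=0$ for all $j\ne i$.

Suppose that $\rho(H-i)<\lambda$. Then
$$
M_i^{-1}=\sum_{k\ge0}\lambda^{-k-1}A_{H-i}^k
$$
has non-negative entries. Put $z_i=1$, and let $z$ equal $M_i^{-1}a$ on $H-i$, where $a$ is the indicator vector of the neighbours of $i$.

Suppose that $\rho(H-i)=\lambda$. Put $z_i=0$, and let $z$ on $H-i$ be a non-negative eigenvector of $A_{H-i}$ with eigenvalue $\lambda$.

In both cases $Mz=c\,e_i$ for a real number $c$. Pairing with $u$ gives
$$
c\,u_i=(\lambda-\rho)\,u^Tz<0 .
$$
So $e_i=M(z/c)$ with $z/c\le0$. Since $i$ is arbitrary, $M$ is invertible and $M^{-1}$ has non-positive entries.

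Finally, $M_i$ is positive semidefinite. By interlacing, $M$ has at most one negative eigenvalue, and $\lambda-\rho$ is one. $\square$

Put $x=-M^{-1}\mathbf 1$ and $w=w(H)$. Then
$$
x\ge0,\qquad Mx=-\mathbf 1,\qquad w=\mathbf 1^Tx>0,\qquad x^TMx=-w. \tag{2.1.1}
$$
Geometrically, $M$ is the Gram matrix of the normals to the faces of a hyperbolic simplex, and $x$ is its Weyl vector. It represents the centre of the inscribed ball.

**Lemma 2.1.2.** *Let $\Delta$ be the maximal degree of $H$. Then*
$$
w\ge\frac h{\Delta-\lambda}, \tag{2.1.2}
$$
$$
\rho\,(1-2/h)\le\lambda. \tag{2.1.3}
$$
*For every vector $y$ we have*
$$
y^TMy\ge-\frac{(\mathbf 1^Ty)^2}{w}, \tag{2.1.4}
$$
*with equality for $y=x$.*

*Proof.* Let $d_i$ be the degree of the vertex $i$. Adding the coordinates of $(A_H-\lambda I)x=\mathbf 1$ and using $x\ge0$, we get
$$
h=\sum_i(d_i-\lambda)x_i\le(\Delta-\lambda)\,w .
$$
Since $\Delta\ge\rho>\lambda$, this is (2.1.2).

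Choose $i$ with $u_i^2\le1/h$, and let $u'$ be the restriction of $u$ to $H-i$. Then
$$
\rho(1-2u_i^2)=u'^TA_{H-i}\,u'\le\lambda\|u'\|^2\le\lambda .
$$
This gives (2.1.3).

The form $M$ has signature $(h-1,1)$ and is negative on $x$. So it is positive definite on the $M$-orthogonal complement of $x$. By (2.1.1), this complement is the hyperplane $\mathbf 1^Ty=0$. Write $y=(\mathbf 1^Ty/w)\,x+y'$ with $\mathbf 1^Ty'=0$. Then
$$
y^TMy=-(\mathbf 1^Ty)^2/w+y'^TMy',
$$
and (2.1.4) follows. $\square$

**Lemma 2.1.3.** *Let $H$ be critical and $m\ge0$ an integer.*

1) *If $m\le\lambda(w(H)-2)$, then the disjoint union $H\sqcup mK_1$ is admissible.*

2) *Suppose that $H$ is an induced subgraph of an admissible graph $G$. Let $Z$ be a set of $m$ vertices outside $H$ with no neighbours in $H$. Then $m\le\lambda(w(H)-2)$. In particular, $w(H)\ge2$.*

*Proof.* For $m\ge1$ and real $s$ we have
$$
\min_t\left(\frac{\lambda t^2}{m}+\frac{(s+t)^2}2\right)=\frac{s^2}{2+m/\lambda}. \tag{2.1.5}
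$$
For $m=0$ we read the left side as $s^2/2$, so the formula remains true.

1) Take a vector equal to $y$ on $H$ and to $z$ on the isolated vertices. Let $s$ and $t$ be the sums of the coordinates of $y$ and $z$. For $m\ge1$ we have $\|z\|^2\ge t^2/m$. By (2.1.4) and (2.1.5), the value of the form $Q$ on this vector is at least
$$
s^2\left(\frac1{2+m/\lambda}-\frac1w\right). \tag{2.1.6}
$$
This is non-negative when $m\le\lambda(w-2)$.

2) Take $y=x$ on $H$, so that $s=w$. On $Z$ take the constant vector whose sum gives the minimum in (2.1.5). Put zero elsewhere. Edges inside $Z$ contribute non-positively to $Q_G$, so the value of $Q_G$ is at most (2.1.6). Therefore (2.1.6) is non-negative, which is the required inequality. $\square$

### 2.2. Critical subgraphs of admissible graphs: general results

A large switching class contains at most one graph with small degrees.

**Lemma 2.2.1.** *Let $G'\ne G$ be obtained from $G$ by switching. If the degrees in $G$ and $G'$ are at most $\Delta$ and $\Delta'$ respectively, then $|G|\le2(\Delta+\Delta')$.*

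*Proof.* We may take the switching set $U$ with $1\le|U|\le|G|/2$. Let $v\in U$. Each vertex outside $U$ is adjacent to $v$ in exactly one of the two graphs. So $|G|/2\le\Delta+\Delta'$. $\square$

**Theorem 2.2.2 (large critical graphs).** *For every $\lambda>0$, a critical graph $H$ with $|H|>4\lambda^2+2$ is exceptional.*

*Proof.* Suppose that some vertex has degree greater than $\lambda^2$. Together with $\lfloor\lambda^2\rfloor+1$ of its neighbours, it spans an induced subgraph of spectral radius greater than $\lambda$. This subgraph has at most $\lambda^2+2<|H|$ vertices, which contradicts minimality. So all degrees in $H$ are at most $\lambda^2$.

By (2.1.2), $w(H)>|H|/\lambda^2>4$. By Lemma 2.1.3 with $m=0$, the graph $H$ is admissible.

Suppose that $H$ can be switched to $H'$ with $\rho(H')\le\lambda$. Then $H'\ne H$, and by (2.1) the degrees in $H'$ are at most $\lambda^2$. Lemma 2.2.1 gives $|H|\le4\lambda^2$, a contradiction. $\square$

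**Theorem 2.2.3 (bound from a critical subgraph).** *Let $G$ be an admissible graph with degrees at most $\Delta$, and $H$ a critical induced subgraph of $G$. Then*
$$
|G|\le|H|+\lfloor\lambda(w(H)-2)\rfloor+(\Delta-2)|H|+2 . \tag{2.2.1}
$$

*Proof.* Since $H$ is connected, it has at least $|H|-1$ edges. So at most $\Delta|H|-2(|H|-1)$ vertices outside $H$ have a neighbour in $H$. Lemma 2.1.3 bounds the number of the other vertices outside $H$. $\square$

We combine this with the following result of Balla, Dräxler, Keevash and Sudakov [BDKS], in the form given in [JTYZZ, Theorem 2.1].

**Switching theorem.** *For every $\alpha\in(0,1)$ there is $\Delta(\alpha)$ such that each admissible graph can be switched to a graph with degrees at most $\Delta(\alpha)$.*

**Theorem 2.2.4.** *A standard graph is an induced subgraph of arbitrarily large admissible graphs. The admissible graphs which contain a given exceptional graph as an induced subgraph have bounded order.*

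*Proof.* For the first statement, switch to a graph of spectral radius at most $\lambda$, add isolated vertices, and switch back.

Let $G_0$ be an exceptional induced subgraph of an admissible graph $G$. Switch $G$ so that its degrees are at most $\Delta(\alpha)$. The graph now induced on the vertices of $G_0$ is a switching of $G_0$, so its spectral radius exceeds $\lambda$. It therefore contains a critical induced subgraph $H$. Since $|H|\le|G_0|$, there are finitely many possibilities for $H$, and (2.2.1) bounds $|G|$. $\square$

### 2.3. Critical subgraphs of admissible graphs: refined results

In the range $\lambda<\lambda^*$ we can use (2.2.1) with $\Delta=4$. The proof starts with a decomposition of the type used in [LS] and [BDKS].

**Theorem 2.3.1.** *Let $\lambda\le21/10$. Every admissible graph with at least $1000$ vertices can be switched to a graph with degrees at most $4$.*

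*Proof.* Admissibility is preserved when $\lambda$ increases, so we may take $\lambda=21/10$. Test vectors are zero where not specified.

*Step 1.* An admissible graph contains no $K_7$, since the indicator vector of a $K_7$ has value $7(\lambda-6+7/2)<0$.

Switch so that one vertex is isolated. The Ramsey number $R(7,6)$ is at most $\binom{11}5=462$, so the remaining vertices contain an independent set of size $6$. Thus there is an independent set $T$ with $|T|=7$. Switch the vertices outside $T$ so that each of them has at most $3$ neighbours in $T$.

*Step 2.* Let $K\subset T$ with $|K|=k\in\{1,2,3\}$. Let $C$ be the set of vertices outside $T$ whose set of neighbours in $T$ is $K$. Suppose that $c=|C|\ge1$.

Let $\sigma$ be the vector on $T$ equal to $-1$ on $K$ and to $1$ on $T\setminus K$. The restriction of $Q_G$ to $T$ is $B=\lambda I+J/2$, and
$$
B^{-1}=\frac1\lambda\Bigl(I-\frac{J}{2\lambda+7}\Bigr).
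$$
Take the vector equal to $1/c$ on $C$ and to $-\frac12B^{-1}\sigma$ on $T$. Its value is at most
$$
\frac\lambda c+\frac12-\frac14\sigma^TB^{-1}\sigma
=\frac{21}{10c}+\frac12-\frac5{42}\Bigl(7-\frac5{56}(7-2k)^2\Bigr).
$$
This must be non-negative. For $k=1,2,3$ we get, respectively,
$$
\frac{21}{10c}\ \ge\ \frac{53}{784},\quad\frac{559}{2352},\quad\frac{253}{784}.
$$
Hence $c\le31$, $c\le8$ and $c\le6$. So at most $7\cdot31+21\cdot8+35\cdot6=595$ vertices have a neighbour in $T$.

Let $U$ be the set of vertices outside $T$ with no neighbour in $T$. Then $|U|\ge1000-7-595=398$.

*Step 3.* Let $v\in U$ have $D\ge1$ neighbours in $U$. Take the vector equal to $1/3$ at $v$, to $1/D$ at these neighbours, and to $-5/42$ on $T$. The sum of its coordinates is $1/2$. Its value is at most
$$
\frac{21}{10}\Bigl(\frac19+\frac1D+\frac{25}{252}\Bigr)-\frac23+\frac18=\frac{21}{10D}-\frac1{10}.
$$
So every vertex of $U$ has at most $21$ neighbours in $U$.

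*Step 4.* No admissible graph contains the following configuration:

$(*)$ a vertex $v$, five neighbours $v_1,\dots,v_5$ of $v$, and $94$ further vertices adjacent to none of these six.

Indeed, take the vector equal to $2$ at $v$, to $1$ at each $v_j$, and to $-7/94$ at the further vertices. Its coordinates sum to zero. Its value is at most
$$
\frac{21}{10}\Bigl(9+\frac{49}{94}\Bigr)-20=-\frac1{188}<0 .
$$

*Step 5.* Switch the vertices outside $T\cup U$ so that each of them is adjacent to at most half of $U$. The graph on $T\cup U$ does not change. Now every vertex $v$ has at least $199$ non-neighbours in $U\setminus\{v\}$.

Suppose that $v$ has five neighbours in $U$. By Step 3, these five together have at most $105$ neighbours in $U$. Since $199-105=94$, we obtain $(*)$. Therefore every vertex has at most $4$ neighbours in $U$.

Finally, suppose that some vertex has five neighbours in the whole graph. At most $6+24$ vertices of $U$ are equal or adjacent to one of these six vertices. This again gives $(*)$. So all degrees are at most $4$. $\square$

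## 3. Angles with finitely many exceptional systems: proofs

### 3.1. Proof of Basic Theorem 1.1

We use the following result [JP, Theorem 1].

**Theorem (Jiang, Polyanskii).** *The family of graphs of spectral radius at most $\lambda$ can be defined by a finite set of forbidden subgraphs if and only if $\lambda<\lambda^*$ and $\lambda\notin\{\lambda_2,\lambda_3,\dots\}$.*

**(d)$\Leftrightarrow$(e).** Suppose that a finite set of forbidden subgraphs exists. A critical graph contains one of them, and by minimality has no further vertices. So there are finitely many critical graphs. Conversely, the critical graphs always form a set of forbidden subgraphs.

**(d)$\Rightarrow$(a).** Let $G$ be exceptional. Switch it so that its degrees are at most $\Delta(\alpha)$. Since $G$ is not standard, $\rho(G)>\lambda$. So $G$ contains a critical induced subgraph $H$. There are finitely many possibilities for $H$, and (2.2.1) bounds $|G|$.

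**(a)$\Rightarrow$(d).** This follows from Theorem 2.2.2.

**(a)$\Leftrightarrow$(b).** By Theorem 2.2.4, every inextendible graph is exceptional, and every exceptional graph is an induced subgraph of an inextendible one.

**(c)$\Rightarrow$(d).** Let $H$ be critical. By Lemma 2.1.3, the graph $H\sqcup mK_1$ is not admissible for large $m$. So it contains a minimal forbidden induced subgraph $F$.

An induced subgraph which omits a vertex of $H$ has spectral radius at most $\lambda$, and is therefore admissible. Hence $F$ contains $H$. Thus (c) bounds $|H|$.

**(a) and (d) together imply (c).** Suppose that $G$ is a minimal forbidden graph of order
$$
n>\max\{E(\lambda)+1,\ \ell(\lambda),\ 4\lambda^2+3\}.
$$
For every vertex $v$, the graph $G-v$ is admissible and has more than $E(\lambda)$ vertices. So it is standard.

Fix distinct vertices $a$ and $b$. Switch $G$ so that $\rho(G-a)\le\lambda$. Let $G'$ be a switching of $G-b$ with $\rho(G')\le\lambda$.

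The graphs $G'-a$ and $G-a-b$ are switching equivalent. Their degrees are at most $\lambda^2$, and they have $n-2>4\lambda^2$ vertices. By Lemma 2.2.1 they are equal. So the switching set contains either all or none of their vertices. Hence $G'$ is either $G-b$ or its switching at the single vertex $a$.

Switching at $a$ does not change $G-a$. We may therefore assume that
$$
\rho(G-a)\le\lambda,\qquad\rho(G-b)\le\lambda .
$$
By (2.1), all degrees in $G$ are then at most $\lambda^2+1$.

Now let $v$ be any vertex. The graph $G-v$ can be switched to a graph of spectral radius at most $\lambda$, whose degrees are at most $\lambda^2$. Since $n-1>4\lambda^2+2$, Lemma 2.2.1 shows that these two graphs coincide. So $\rho(G-v)\le\lambda$ for all $v$.

Also $\rho(G)>\lambda$, because $G$ is not admissible. Thus $G$ is critical. This contradicts $n>\ell(\lambda)$.

All five conditions are therefore equivalent. $\square$

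### 3.2. Proof of Theorem 1.2

Let $G$ be exceptional with $|G|\ge1000$. Since $\lambda<\lambda^*<21/10$, Theorem 2.3.1 allows us to assume that its degrees are at most $4$. It contains a critical induced subgraph $H$, and $w(H)\ge2$ by Lemma 2.1.3. Then (2.2.1) with $\Delta=4$ gives
$$
|G|\le E_0(\lambda)+2\ell(\lambda)+2 .
$$

For the lower bound, let $H$ attain the maximum in (1.4), and put $m=\lfloor\lambda(w(H)-2)\rfloor$. By Lemma 2.1.3, the graph $G=H\sqcup mK_1$ is admissible. It has order $E_0(\lambda)$, and $\rho(G)>\lambda$.

The degrees in $H$ are at most $5$. Indeed, a vertex with five of its neighbours spans a subgraph of spectral radius at least $\sqrt5>\lambda$, and this subgraph must be all of $H$. A graph of spectral radius at most $\lambda$ has degrees at most $4$. If $E_0(\lambda)>18$, Lemma 2.2.1 shows that $G$ is not standard. $\square$

### 3.3. Proof of Theorem 1.3

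The edgeless graph on $d$ vertices gives $N_\alpha(d)\ge d$.

Assume (e), and let $d\ge E(\lambda)$. An exceptional system then has at most $d$ lines. A standard system has a graph $G$ with $\rho(G)\le\lambda$. The inequality is strict, since $\lambda$ is not a spectral radius. So $Q_G$ is positive definite, and the vectors are linearly independent. Hence $N_\alpha(d)=d$.

In the remaining cases we use a well-known Galois argument. If the vectors of a system are linearly dependent, then $-2\lambda-1$ is an eigenvalue of the integral symmetric matrix $S_G$. Then $\lambda$ is totally real. So it suffices to show that $\lambda^*$ and $\lambda_m$ are not totally real.

The number $(\lambda^*)^2=2+\sqrt5$ has a negative conjugate. This settles $\lambda^*$.

Suppose that $\lambda_m$ is totally real. We have $\beta_m+\beta_m^{-1}=\lambda_m^2-2$. So every conjugate $\beta'$ of $\beta_m$ has $\beta'+\beta'^{-1}\in[-2,\infty)$. Thus $\beta'$ is positive or lies on the unit circle.

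By Descartes' rule, $\beta_m>1$ is the only positive root of its defining polynomial. If some conjugate lay on the unit circle, its inverse would also be a conjugate. Then $\beta_m^{-1}$ would be a conjugate too, giving a second positive root. So $\beta_m$ has no other conjugates and is rational. But a rational root of the defining polynomial must be $\pm1$, a contradiction. $\square$

**Remark 3.3.1.** The threshold in Theorem 1.3 cannot be made independent of $\lambda$. For $\lambda<1$ the only critical graph is $K_2$, and $w(K_2)=2/(1-\lambda)$. Given $m\ge1$, choose $\lambda\in(0,1)$ with $2\lambda^2/(1-\lambda)=m$.

Then (2.1.6) vanishes, so $K_2\sqcup mK_1$ is admissible and has a singular Gram matrix. Hence $N_\alpha(m+1)\ge m+2$. By Theorem 1.2, $E(\lambda)\le m+8$ for large $m$. So for these angles the threshold is sharp up to an additive constant.

### 3.4. Proof of Theorem 1.4

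For a graph $G$ of order at least $2$, write the smallest eigenvalue of $S_G$ as $-2\tau(G)-1$. Then $\tau(G)\ge0$, and $G$ is admissible for $\lambda$ exactly when $\tau(G)\le\lambda$. The number $\tau(G)$ is invariant under switching, and $\tau(G)\le\rho(G)$. We study the limit points of the values of $\tau$.

**1)** *Each $\rho\in\mathcal R$ is a limit of values $\tau(G)<\rho$.*

Let $H$ be a connected graph of spectral radius $\rho$. Let $u$ be its unit Perron vector, $s=\mathbf 1^Tu>0$, and $G_m=H\sqcup mK_1$.

The kernel of the positive semidefinite matrix $\rho I-A_{G_m}$ is spanned by $u$, and $J$ is positive on $u$. So $\rho I-A_{G_m}+J/2$ is positive definite, and $\tau(G_m)<\rho$.

Testing with the vector equal to $u$ on $H$ and to $-s/m$ on the isolated vertices gives $\tau(G_m)(1+s^2/m)\ge\rho$. Thus $\tau(G_m)\to\rho$.

**2)** *If $0\le a<\lambda<b$ and $\mathcal R\cap(a,b)=\emptyset$, then only finitely many graphs satisfy $a<\tau(G)\le\lambda$.*

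Every graph which is critical for $\lambda$ has spectral radius at least $b$. By (2.1.3), its order is bounded. By Basic Theorem 1.1, there are finitely many exceptional graphs for $\lambda$.

A standard graph can be switched to a graph of spectral radius at most $\lambda$, hence at most $a$. So it has $\tau\le a$. This proves 2).

By 1), every point of the closure of $\mathcal R$ is a limit point of the values of $\tau$. By 2), there are no others. This is the first statement.

It remains to decide when $r>0$ is a limit of values $\tau(G)>r$.

Suppose that there are infinitely many critical graphs for $r$. Their spectral radii exceed $r$, and by (2.1.3) they tend to $r$. Then 1) gives values $\tau(G)>r$ tending to $r$.

Suppose that there are finitely many, and let $b>r$ be the least of their spectral radii. Every graph of spectral radius greater than $r$ contains one of them, so $\mathcal R\cap(r,b)=\emptyset$. By 2), $r$ is not a limit of larger values of $\tau$.

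The equivalence of (d) and (e) now gives the second statement. $\square$
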